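# Sharp laws for eigenstate localization and quench dynamics at an excited state quantum phase transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of the $U(d+1)$ pairing models show that eigenstates at the excited state quantum phase transition (ESQPT) are localized in the $U(d)$ basis and that the $U(d)$ ground state evolves slowly. We prove the large-$N$ laws behind both effects. The participation ratio is of order $\ln^2N$ at the separatrix and $N/\ln N$ away from it, and we find the constants and the whole crossover. Up to times that are a power of $N$, the survival amplitude is a sum of explicit echoes, and the height of the $j$th revival falls as $j^{-2/3}$. We then treat an arbitrary mean-field boson Hamiltonian with finitely many modes, integrable or not. No eigenstate can have a weight on an unstable condensate larger than an explicit constant over $\ln N$. The pairing models attain this constant at every energy.

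*Introduction.—* An ESQPT is a singularity in the spectrum of a collective system at the energy of a classical stationary point [1,2]. Santos and Pérez-Bernal [3] found two further signatures in the $U(d+1)$ pairing models. The participation ratio $P$ of the eigenstates in the $U(d)$ basis dips at the separatrix, and the $U(d)$ ground state decays slowly after a quench. Later numerics showed that $P/N$ decreases with $N$ throughout the spectrum, and fastest at the dip [4]. The dip is now a standard diagnostic [5], but to our knowledge its size dependence has not been derived.

Semiclassical theory explains part of this picture. Singular quantization rules, the logarithmic level density, and the concentration of eigenfunctions are known at hyperbolic points [6,7], and quantization rules also at focus-focus points [8]. The spectral decomposition of the unstable state was studied semiclassically for the Jaynes-Cummings model [9] and the bosonic Josephson junction [10].

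On the dynamical side, revivals at a one-dimensional saddle were established for times that are powers of $\ln(1/\hbar)$ [11,12]. A quasiclassical $1/t$ law describes the revivals after noncritical quenches, but its derivation does not apply at an ESQPT [13]. For nonintegrable systems, there are propagation theorems up to the Ehrenfest time [14]. The idea of constraining eigenstate intensities by short-time dynamics comes from scar theory [15].

In this work, we first consider the Hamiltonian of Ref. [3], which up to a constant is
$$
\hat H_N=(1-\xi)\,\hat n+\frac{\xi}{N}\,(p^\dagger\!\cdot p^\dagger-s^{\dagger2})(p\cdot p-s^2),\qquad \tfrac15<\xi<1 . \tag{1}
$$
Theorem 1 gives $P$ for every eigenstate in the interior of the spectrum. It also shows that the localization is only logarithmic, since the weight of a critical eigenstate on the $U(d)$ ground state vanishes as $1/\ln N$. Theorem 2 gives the survival amplitude up to times $N^c$. Theorem 3 drops integrability and symmetry, and shows that Eq. (1) realizes the largest possible weight on an unstable condensate.

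*Model.—* There are $N$ bosons in a scalar mode $s$ and $d$ modes $p_i$, and $\hat n=p^\dagger\!\cdot p$. The case $d=1$ is the Lipkin-Meshkov-Glick model, and $d=2,3$ are vibron models. We fix $d$, $\xi$, and the $SO(d)$ label $L$ (the parity if $d=1$), and let $N\to\infty$. The positive constants $C,c$, and those implicit in $O$, $\lesssim$, $\asymp$, are independent of $N$ and of the energy. Set
$$
\kappa=\frac L2+\frac d4,\qquad \cos\phi=\frac{3\xi-1}{2\xi},\qquad \lambda=2\xi\sin\phi=\sqrt{(5\xi-1)(1-\xi)},
$$
with $0<\phi<\pi$.

The $U(d)$ basis vectors $|m\rangle$ have $n=L+2m$, where $0\le m\le M=\lfloor (N-L)/2\rfloor$. The diagonal elements of Eq. (1) are
$$(1-\xi)n+\frac\xi N\,[4m(m+2\kappa-1)+(N-n)(N-n-1)].$$
With a suitable choice of signs, the element between $m-1$ and $m$ is
$$
a_m=\frac{2\xi}{N}\sqrt{m(m+2\kappa-1)(N-n+2)(N-n+1)} .
$$
Put $y=m+\kappa$ and
$$
a(y)=\frac{2\xi}{N}\,y\Big(N+\frac{d+1}2-2y\Big),\qquad b(y)=2(1-\xi)y-2a(y).
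$$
The diagonal element is then exactly $E_c+b(y)$, with a constant $E_c=\xi(N+d-1)-(1-\xi)d/2+O(1/N)$. Moreover, $a_m=a(y-\frac12)+O(1)$ everywhere, and the error is $O(1/y)$ when $N-2y\asymp N$. With $\Delta=E-E_c$, the eigenvalue equation reads
$$
a_{m+1}u_{m+1}+a_mu_{m-1}=[\Delta-b(y)]\,u_m,\qquad a_0=a_{M+1}=0. \tag{2}
$$

The classical range of $\Delta/N$ is the interval from $-(5\xi-1)^2/(16\xi)$ to $1-\xi$, and $\Delta=0$ is the separatrix of Ref. [3]. We call an energy *interior* if $\Delta/N$ lies in a fixed compact subinterval of the open range, chosen to contain a neighborhood of $0$.

*Separatrix and density of states.—* We need the discrete WKB method [16] with error bounds that are uniform across the separatrix. For an interior energy, define $\theta(y)\in(0,\pi)$ by $2a\cos\theta=\Delta-b$, and let $v=2a\sin\theta$. Then
$$
v^2=\big[2(1-\xi)y-\Delta\big]\Big[\Delta+\frac{16\xi}{N}\,y(y_*-y)\Big],\qquad y_*=\frac{N(5\xi-1)}{8\xi}+\frac{d+1}4 . \tag{3}
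$$
The turning points $y_-<y_+$ are the two largest roots of this cubic. They satisfy $y_-\asymp|\Delta|$ and $y_+-y_-\asymp N-2y_+\asymp N$. The third root is nonpositive and $O(|\Delta|)$.

Between the turning points, let $D=\min(y-y_-,\,y_+-y)$. Equation (3) gives
$$
a\asymp y,\qquad v^2\asymp yD,\qquad \sin^2\theta\asymp D/y . \tag{4}
$$
The $k$th derivatives of $\ln a$ and $\ln v$ are $O(D^{-k})$ for $k=1,2$. Since $\tan^2(\theta/2)$ is the ratio of the two factors in Eq. (3), those of $\theta$ are $O(D^{-k}\sin\theta)$.

Let $\delta=(y/D^3)^{1/2}\ge1/D$. The *WKB zone* is the interval where $\delta$ is below a small fixed constant. There we define
$$
W_m=v^{-1/2}e^{\,i\int^y\theta},\qquad F_m=a_{m+1}(u_mW_{m+1}-u_{m+1}W_m).
$$

**Lemma 1.** Let $u$ be a real solution of Eq. (2) in the WKB zone, and let $F$ be the value of $F_m$ midway between the turning points. In the zone,
$$
F_m=F\,[1+O(\delta)],\qquad u_m=2\,\mathrm{Im}(\overline W_mF)+O(\delta\,|F|\,v^{-1/2}), \tag{5}
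$$
$$
\sum_{m=l}^{l'}u_m^2=2|F|^2\Big[\int_{l+\kappa}^{l'+\kappa}\frac{dy}{v}+O\big(D_l^{-1}+D_{l'}^{-1}\big)\Big]. \tag{6}
$$

*Proof.* Consider the residual $r_m=a_{m+1}W_{m+1}+a_mW_{m-1}+(b-\Delta)W_m$. In the Taylor expansion of $r_m/W_m$, the zeroth order vanishes by the definition of $\theta$. The first order is $ia[(a'/a-v'/v)\sin\theta+\theta'\cos\theta]=0$. Hence $|r_m|\lesssim yD^{-2}|W_m|$.

Let $J_m=a_{m+1}\mathrm{Im}(\overline W_mW_{m+1})=\frac12+O(1/D)$. Substitution gives the exact relations
$$
F_m-F_{m-1}=r_mu_m,\quad J_mu_m=\mathrm{Im}(\overline W_mF_m),\quad J_mu_{m+1}=\mathrm{Im}(\overline W_{m+1}F_m). \tag{7}
$$
Thus $|F_m/F_{m-1}-1|\lesssim y^{1/2}D^{-5/2}$. The sum of these bounds from the midpoint to $m$ is $O(\delta)$, which proves Eq. (5).

For Eq. (6), we square Eq. (5). The error terms sum to $O(\sum\delta/v)=O(\sum D^{-2})$. Since $\arg W_m$ advances by $\int_y^{y+1}\theta$ per site, summation by parts gives
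$$
\Big|\sum v^{-j}e^{ik\arg W_m}\Big|\lesssim\sum_{\rm ends}\frac{v^{-j}}{\sin\theta}+\sum\frac{v^{-j}}{D\sin\theta}\qquad(j=1,2). \tag{8}
$$
This holds for $k=2$, and also for $k=4$ on intervals where $|\cos\theta|\ge\frac12$. Taking $j=1$, $k=2$ and using $v\sin\theta\asymp D$ proves Eq. (6). ∎

**Lemma 2.** Let $y_t=y_+$, or let $y_t=y_-$ with $|\Delta|\ge C$. Suppose that $u$ also solves Eq. (2) on all sites beyond the WKB zone on the side of $y_t$. On those sites,
$$
\max u_m^2\lesssim|F|^2y_t^{-2/3},\qquad \sum u_m^2\lesssim|F|^2y_t^{-1/3}.
$$

*Proof.* Put $\ell=y_t^{1/3}$, $\sigma=\cos\theta(y_t)=\pm1$, and $w_m=\sigma^mu_m$. Equation (2) becomes
$$
a_{m+1}(w_{m+1}-w_m)-a_m(w_m-w_{m-1})=V_mw_m,
$$
where $V_m=\sigma(\Delta-b)-a_m-a_{m+1}$. Up to $O(1)$, $-V_m$ is the factor of Eq. (3) that vanishes at $y_t$. Hence $|V_m|\lesssim\ell$ within $O(\ell)$ of $y_t$, and $V_m\gtrsim\ell$ at depth greater than $\ell$ in the forbidden region.

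The WKB zone ends at $D\asymp\ell$. There, Eq. (7) gives $|w_m|+\ell|w_{m+1}-w_m|\lesssim|F|/\ell$. In the variables $w_m$ and $\ell a_{m+1}(w_{m+1}-w_m)/y_t$, each step multiplies by a matrix $1+O(1/\ell)$. The same bound therefore holds up to depth $\ell$.

Take $y_t=y_+$; the other side is symmetric. For a site $l$ at depth at least $\ell$, summation by parts gives
$$
\sum_{m>l}\big[a_m(w_m-w_{m-1})^2+V_mw_m^2\big]=a_{l+1}w_l(w_l-w_{l+1}).
$$
Keeping only the first term on the left shows that $|w_{l+1}|\le|w_l|$. At depth $\ell$ the right side is $O(|F|^2)$, so $\sum_{m>l}w_m^2\lesssim|F|^2/\ell$. ∎

Near the separatrix we use $\varepsilon=\Delta/(2\lambda)$. At fixed $m$, Eq. (2) tends to the recurrence of the orthonormal Meixner-Pollaczek polynomials $q_m(\varepsilon)$. Their generating function and normalized weight are [17]
$$
\sum_m\sqrt{\frac{(2\kappa)_m}{m!}}\;q_m z^m=(1-e^{i\phi}z)^{-\kappa+i\varepsilon}(1-e^{-i\phi}z)^{-\kappa-i\varepsilon}, \tag{9}
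$$
$$
\rho(\varepsilon)=\frac{(2\sin\phi)^{2\kappa}}{2\pi\Gamma(2\kappa)}\,e^{(2\phi-\pi)\varepsilon}\,|\Gamma(\kappa+i\varepsilon)|^2 . \tag{10}
$$
We also define
$$
\gamma(\varepsilon)=\arg\Gamma(\kappa+i\varepsilon),\qquad \Lambda=\ln\frac{N\lambda(5\xi-1)}{2\xi^2},\qquad \Phi(\varepsilon)=\Lambda\varepsilon-\gamma(\varepsilon).
$$
The *critical window* is $|\varepsilon|\le\eta\ln N$, with $\eta>0$ small and fixed. In it, $\Phi'=\ln N+O(\ln\ln N)$.

The following quantization rule has the form known from Refs. [6,8,9]. We need it in a growing window, with power-law errors, and together with the norm of the eigenvector.

**Proposition.** There is a real constant $\alpha_N$ such that consecutive eigenvalues in the critical window satisfy
$$
\Phi(\varepsilon_k)=\alpha_N+\pi k+O(N^{-c}), \tag{11}
$$
with consecutive integers $k$. The eigenvector with $u_0=1$ obeys
$$
\sum_m u_m^2=\frac{\Phi'(\varepsilon_k)+O(N^{-c})}{\pi\rho(\varepsilon_k)} . \tag{12}
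$$

*Proof.* We write $O_*$ for a bound that may contain a factor $e^{C|\varepsilon|}$, and we call a quantity *small* if it is $O_*(N^{-c})$. Note that $1/\rho=O_*(1)$. Once $\eta$ is small enough, every small quantity is bounded by a negative power of $N$.

(i) *The limiting solution.* Extract the coefficients of Eq. (9) by Cauchy's formula. Push the contour to $|z|=2$, leaving loops at distance $\asymp1/m$ around the radial cuts from $z_0=e^{\mp i\phi}$. With $z=z_0e^w$, the function on a loop is $(-w)^{-\kappa\pm i\varepsilon}h(w)$, where $h,h'=O_*(1)$. Replacing $h(w)$ by $h(0)$ costs $O_*(m^{\kappa-2})$. Hankel's formula for $1/\Gamma$ then gives, for $m\ge2$,
$$
q_m=\sqrt{\frac{2}{\pi\rho m}}\,\big[\cos\Theta_m+O_*(1/m)\big], \tag{13}
$$
$$
\Theta_m=(m+\kappa)\phi-\frac{\pi\kappa}2-\varepsilon\ln(2m\sin\phi)+\gamma(\varepsilon).
$$
Differentiating the integrals in $\varepsilon$ costs a factor $\ln m$ in the error. The Christoffel-Darboux identity therefore yields
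$$
\sum_{l\le m}q_l^2=\frac{\sqrt{(m+1)(m+2\kappa)}}{2\sin\phi}\,(q'_{m+1}q_m-q'_mq_{m+1})
=\frac{\ln(2m\sin\phi)-\gamma'}{\pi\rho}+O_*\Big(\frac{\ln m}m\Big). \tag{14}
$$

(ii) *Matching.* Let $m_0=\lfloor N^{1/3}\rfloor$. For any energy in the window, let $u$ solve Eq. (2) from the left with $u_0=1$.

The transfer matrix at site $l$ has norm at most $C[1+|\varepsilon|/(l+1)]$. A product of these over $l\le C(1+|\varepsilon|)$ is $O_*(1)$. Later sites up to $m_0+1$ lie in the WKB zone and have $\sin\theta\asymp1$. By Lemma 1, the product from $l$ to $m$ is thus $O_*\big(\sqrt{(l+1)/(m+1)}\big)$.

Each transfer matrix differs from its limit by $O_*((l+1)/N)$. Variation of constants and Eq. (13) give
$$
u_m=q_m+O_*(m^{3/2}/N),\qquad m\le m_0+1. \tag{15}
$$
At $m_0$, both $\theta-\phi$ and $v/(2\lambda m_0)-1$ are small. If $W_{m_0}$ is chosen positive, it follows that
$$
F=i\sqrt{\lambda/(\pi\rho)}\;\big[e^{-i\Theta_{m_0}}+\text{small}\big]. \tag{16}
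$$

(iii) *The norm.* Let $m_1=\lfloor y_*-N^{1/2}\rfloor$. At $\Delta=0$ we have $v=2\lambda y\sqrt{1-y/y_*}\,[1+O(1/N)]$, and in general $\partial_\Delta\ln v=O(1/D)$. Throughout the window, therefore,
$$
2\lambda\int_{m_0+\kappa}^{m_1+\kappa}\frac{dy}v=\ln\frac{4y_*}{m_0}+\text{small}. \tag{17}
$$
For a solution that satisfies the right boundary condition, Eq. (6) and Lemma 2 give
$$
\sum_{m>m_1}u_m^2\lesssim|F|^2N^{-1/4}. \tag{18}
$$
We add the ranges $m\le m_0$, $m_0<m\le m_1$, and $m>m_1$, using Eqs. (6) and (14)–(18). Since $\ln(8y_*\sin\phi)=\Lambda+O(1/N)$, the result is Eq. (12).

(iv) *Quantization.* Let $u^R$ solve Eq. (2) from the right with $u^R_M=1$. Let $F^L$ and $F^R$ be the values of $F_{m_1}$ for $u$ and $u^R$, both computed with the fixed sequence $W$ of energy $\Delta=0$, chosen positive at $m_1$. An energy is an eigenvalue exactly when $\arg F^L-\arg F^R\in\pi\mathbb Z$. The Christoffel-Darboux identity gives
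$$
\partial_\Delta\arg F^L=\frac{J_{m_1}}{|F^L|^2}\sum_{m\le m_1}u_m^2,\qquad
\partial_\Delta\arg F^R=-\frac{J_{m_1}}{|F^R|^2}\sum_{m>m_1}(u^R_m)^2 ,
$$
so the phase difference is strictly increasing.

Using the $W$ of the actual energy changes $F^{L}$ and $F^R$ by a relative amount $O(|\Delta|a/(vD))=O(|\Delta|N^{-1/4})$. By Eq. (18), $\arg F^R$ is then constant up to a small error. By Eq. (16),
$$
\arg F^L=\frac\pi2-\Theta_{m_0}-\int_{m_0+\kappa}^{m_1+\kappa}\theta\,dy+\text{small}.
$$
Since $\partial_\Delta\theta=-1/v$, Eq. (17) turns this into $\Phi(\varepsilon)+\text{const}+\text{small}$. This proves Eq. (11). ∎

*Structure of the eigenstates.—* For a normalized eigenstate with components $\psi_m=\langle m|\psi\rangle$, the participation ratio is $P=1/\sum_m\psi_m^4$. Define
$$
I(\varepsilon)=\pi^2\rho(\varepsilon)^2\sum_{m=0}^\infty q_m(\varepsilon)^4,\qquad \tau=\int_{y_-}^{y_+}\frac{dy}{v}.
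$$
By Eq. (13), $I$ is finite and continuous.

**Theorem 1.** (a) In the critical window,
$$
\psi_m^2=\frac{\pi\rho(\varepsilon)\,q_m(\varepsilon)^2}{\Phi'(\varepsilon)}+O(N^{-c})\quad(m\le N^{1/3}),\qquad
P=\frac{\Phi'(\varepsilon)^2}{I(\varepsilon)}\,[1+O(N^{-c})]. \tag{19}
$$
For bounded $\varepsilon$ and $0<\nu<1$, the total weight on $m\le N^\nu$ tends to $\nu$.

(b) Uniformly over interior energies with $|\Delta|\ge C$,
$$
\frac1P=\frac1{\tau^2}\sum_\pm\frac{\ln y_\pm}{|(v^2)'(y_\pm)|}\,\Big[1+O\Big(\frac1{\ln|\Delta|}\Big)\Big]. \tag{20}
$$

(c) The minimum of $P$ over all interior eigenstates is
$$
P_{\min}=[1+o(1)]\,\frac{\ln^2N}{\sup_\varepsilon I(\varepsilon)} . \tag{21}
$$

*Proof.* (a) The components follow from Eqs. (12) and (15). For $m>m_0$, Lemmas 1 and 2 give $u_m^2=O_*(N^{-1/3})$, so $\sum_{m>m_0}u_m^4$ is small by Eq. (12). The sum $\sum_{m>m_0}q_m^4$ is also small. Thus $\sum u_m^4=\sum q_m^4+\text{small}$, which gives $P$. For bounded $\varepsilon$, Eqs. (6) and (14)–(16) give $\pi\rho\sum_{m\le N^\nu}u_m^2=\nu\ln N+O(1)$.

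(b) Equation (6) and Lemma 2 give $\sum u_m^2=2|F|^2[\tau+O(y_-^{-1/3})]$, where $\tau\gtrsim1$. In $\sum u_m^4$, each of the following contributes $O(|F|^4/y_-)$:

- the sites outside the WKB zone, by Lemma 2;
- the error in Eq. (5), since $\delta/v^2\asymp y^{-1/2}D^{-5/2}$;
- the sites farther than $cy_-$ from $y_-$ and farther than $cy_+$ from $y_+$, by Eq. (4).

On the remaining sites, $|\cos\theta|\ge\frac12$ if $c$ is small. The summand there is $16|F|^4v^{-2}\sin^4(\arg F-\arg W_m)$. By Eq. (8) with $j=2$, we may replace $\sin^4$ by $3/8$ at the same cost. Near each turning point,
$$v^{-2}=\frac{1+O(D/y_\pm)}{|(v^2)'(y_\pm)|\,D},\qquad |(v^2)'(y_\pm)|\asymp y_\pm .$$
The sum of $1/D$ from order $y_\pm^{1/3}$ to $cy_\pm$ is $\frac23\ln y_\pm+O(1)$. Hence
$$
\sum u_m^4=4|F|^4\Big[\sum_\pm\frac{\ln y_\pm}{|(v^2)'(y_\pm)|}+O(1/y_-)\Big],
$$
and Eq. (20) follows.

(c) Equation (20) implies $P\gtrsim\tau^2|\Delta|/\ln|\Delta|$, and $\tau\gtrsim\ln N$ for $|\Delta|\le N^{1/2}$. For large fixed $A$, all interior states with $|\Delta|\ge A$ thus have $P\gtrsim(A/\ln A)\ln^2N$. For $|\Delta|\le A$, part (a) applies and the levels become dense by Eq. (11). Letting $A\to\infty$ proves Eq. (21). ∎

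At fixed $\Delta/N\neq0$, Eq. (20) gives $P\asymp N/\ln N$. This accounts for the general decrease of $P/N$ reported in Ref. [4]. The logarithm comes from the turning points, as it does in the $L^4$ norm of Hermite functions.

For $1\ll|\Delta|\ll N$, Eq. (3) gives $\tau\sim\ln(N/|\Delta|)/(2\lambda)$ and $|(v^2)'(y_-)|\sim8\xi|\Delta|$. Both walls of the dip therefore have the shape
$$
P\sim\frac{2\xi}{\lambda^2}\,\frac{|\Delta|\,\ln^2(N/|\Delta|)}{\ln|\Delta|}, \tag{22}
$$
for every $d$ and $L$.

The small value of $P$ at the separatrix is produced by the first few components, which carry a vanishing fraction of the norm. By part (a), the norm itself is distributed uniformly in $\ln m$.

*Dynamics.—* Let $G(t)=\langle0|e^{-i(\hat H_N-E_c)t}|0\rangle$, so that the survival probability is $S(t)=|G(t)|^2$. For $L=0$, the initial state is the $U(d)$ ground state. Define $T=\Lambda/\lambda$ and the $N$-independent functions
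$$
g_j(t)=\int\rho(\varepsilon)\left[\frac{\Gamma(\kappa-i\varepsilon)}{\Gamma(\kappa+i\varepsilon)}\right]^je^{-2i\lambda\varepsilon t}\,d\varepsilon .
$$

**Theorem 2.** There is $c>0$ such that, uniformly for $|t|\le N^c$,
$$
G(t)=\sum_{|j|\le N^c}e^{-2ij\alpha_N}g_j(t-jT)+O(N^{-c}). \tag{23}
$$
For fixed $j$ and bounded $t$, $S(jT+t)\to|g_j(t)|^2$. The initial decay and the first echo are
$$
|g_0(t)|^2=\Big[1+\frac{\sinh^2\lambda t}{\sin^2\phi}\Big]^{-2\kappa},\qquad
g_1(t)=\frac{2(\zeta\sin\phi)^{2\kappa}}{\Gamma(2\kappa)}K_0(\zeta), \tag{24}
$$
where $\zeta=2e^{-\lambda t+i(\pi/2-\phi)}$ and $K_0$ is the modified Bessel function. As $j\to\infty$,
$$
\max_t|g_j(t)|^2\sim\frac{\big[2\pi\rho(0)\max|\mathrm{Ai}|\big]^2}{[\,j\,\gamma'''(0)]^{2/3}} . \tag{25}
$$
The infinite-time average of $S$ is $\overline S=[\pi\int\rho^2+o(1)]/\ln N$.

*Proof.* The coefficients $a_m$ and $b$ are $O(m+1)$, so $\|(\hat H_N-E_c)^k|0\rangle\|\le C^kk!$. The energy distribution therefore has exponential tails, uniformly in $N$, as does $\rho$. We may insert a smooth cutoff $\chi$, equal to $1$ for $|\varepsilon|\le\frac13\eta\ln N$ and to $0$ for $|\varepsilon|\ge\frac12\eta\ln N$, at the cost of a negative power of $N$.

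We then use Eq. (19) for the weights, and Eq. (11) to replace the $O(\ln^2N)$ remaining levels by the exact solutions of $\Phi=\alpha_N+\pi k$. Poisson summation gives, for some $c_1>0$,
$$
G(t)=\sum_{j\in\mathbb Z}e^{-2ij\alpha_N}\int\chi\rho\,e^{2ij\Phi-2i\lambda\varepsilon t}\,d\varepsilon+O\big((1+|t|)N^{-c_1}\big). \tag{26}
$$
For $|j|>N^c\ge|t|$, the first derivative of the phase is at least $|j|$ in modulus, and the next two derivatives are $O(|j|)$. Two integrations by parts bound the term by $O(j^{-2})$. Removing $\chi$ from each remaining term costs $O(N^{-c_1})$, after decreasing $c_1$ if necessary. The choice $c=c_1/2$ proves Eq. (23).

At time $jT+t$, the term $j'\ne j$ of Eq. (26) has a phase derivative of modulus $\gtrsim|j'-j|\ln N$. The same integrations by parts show that these terms sum to $O(\ln^{-2}N)$. This proves the limit of $S(jT+t)$.

Continuing the identity $\int\rho=1$ from $\phi$ to $\phi-i\lambda t$ gives $g_0=[\sin\phi/\sin(\phi-i\lambda t)]^{2\kappa}$. The integrand of $g_1$ contains $\Gamma(\kappa-i\varepsilon)^2$. Its value follows from the Mellin formula
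$$
\frac1{2\pi i}\int_{\kappa-i\infty}^{\kappa+i\infty}\Gamma(w)^2(\zeta/2)^{-2w}dw=2K_0(\zeta),\qquad|\arg\zeta|<\frac\pi2 .
$$

For Eq. (25), we use
$$
\gamma''(\varepsilon)=\sum_{l\ge0}\frac{2\varepsilon(l+\kappa)}{[(l+\kappa)^2+\varepsilon^2]^2},
$$
which gives $\gamma'''(0)>0$ and $|\gamma''|\gtrsim\min(|\varepsilon|,1/|\varepsilon|)$. By van der Corput's second-derivative estimate, the region $|\varepsilon|\ge Aj^{-1/3}$ contributes $O(A^{-1/2}j^{-1/3}+j^{-1/2})$ to $g_j$, uniformly in $t$. In the remaining region put $\varepsilon=w[j\gamma'''(0)]^{-1/3}$. The phase becomes $-w^3/3-xw+o(1)$, where $x$ ranges over the real line with $t$. Letting $j\to\infty$ and then $A\to\infty$ gives $[j\gamma'''(0)]^{1/3}g_j\to2\pi\rho(0)\mathrm{Ai}(x)$, uniformly in $x$.

Finally, the spectrum of Eq. (2) is simple, so $\overline S$ is the sum of $\psi_0^4$ over the eigenstates. By Eqs. (11) and (19), this is a Riemann sum for the stated integral. ∎

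The function $g_0$ is the familiar overlap of a squeezed vacuum with the vacuum. It describes the size-independent decay seen in Ref. [3]. The exponent $2/3$ of the revivals differs from the noncritical exponent $1$ [13] because the return time $\Phi'/\lambda$ has a maximum at $\varepsilon=0$.

*General Hamiltonians.—* We now replace Eq. (1) by
$$
\hat H_N=\sum_{k=1}^rN^{1-k}H^{(k)}, \tag{27}
$$
where $H^{(k)}$ is any fixed, Hermitian, normal-ordered, number-conserving $k$-body operator in the $d+1$ modes. This class contains general interacting boson models and Bose-Hubbard clusters, including chaotic ones.

Let $\Omega$ be the condensate with all bosons in $s$. We assume that it is classically stationary: for each $i$, the coefficients of $s^{\dagger k}s^{k-1}p_i$ sum over $k$ to zero. Any stationary condensate takes this form after a rotation of the modes.

As in Ref. [18], we identify the $N$-boson space with the subspace $\hat n\le N$ of the Fock space of the $p_i$, so that $\Omega$ is the vacuum. Let $H=\hat H_N-\langle\Omega|\hat H_N|\Omega\rangle$ on this subspace and $H=0$ on its complement. Expanding the square roots produced by $s$ and $s^\dagger$ gives $H=Q+R$, where $Q$ is the $N$-independent quadratic (Bogoliubov) Hamiltonian.

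The $2d$ quadratures $X_i$ obey $i[Q,X]=\mathcal LX$ for a real matrix $\mathcal L$. In this section, $\lambda$ denotes the largest real part of an eigenvalue of $\mathcal L$, and we assume $\lambda>0$. Degeneracies, resonances, and additional stable modes are allowed.

Put $G_Q(t)=\langle\Omega|e^{-iQt}|\Omega\rangle$. The Bloch-Messiah decomposition gives $|G_Q|=\prod_i(\cosh r_i)^{-1/2}$, where $e^{\pm r_i}$ are the singular values of $e^{t\mathcal L}$. Hence
$$
|G_Q(t)|\le\sqrt2\,e^{-\lambda|t|/2}, \tag{28}
$$
and $\Omega$ has a continuous energy density $\rho_Q(E)$ with respect to $Q$.

**Theorem 3.** For each $0<\nu<1$ there is $c>0$ such that
$$
\langle\Omega|e^{-iHt}|\Omega\rangle=G_Q(t)+O(N^{-c})\qquad\text{for }|t|\le\frac{\nu\ln N}{\lambda}. \tag{29}
$$
Uniformly over the normalized eigenstates $\psi$ of $H$, with energy $E$,
$$
|\langle\Omega|\psi\rangle|^2\le\frac{2\pi\lambda\,\rho_Q(E)+o(1)}{\ln N}. \tag{30}
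$$
The infinite-time average of the survival probability of $\Omega$ satisfies
$$
\overline S\le\frac{2\pi\lambda\int\rho_Q^2+o(1)}{\ln N}. \tag{31}
$$
For the models (1), Eqs. (30) and (31) are equalities in the sector of $\Omega$, and Eq. (29) fails for $\nu=1$.

*Proof.* (i) *The remainder.* Write $\|f\|_k=\|(\hat n+1)^{k/2}f\|$. For $\hat n\le N/2$, a term of Eq. (27) with $j$ factors $p$ or $p^\dagger$ has as coefficient $N^{1-j/2}$ times a smooth function of $\hat n/N$ and $1/N$. The leading $j=1$ terms cancel by stationarity. The leading $j=2$ terms and the linear part of the $j=0$ terms form $Q$.

What is left has size $N^{-1/2}(\hat n+1)^{3/2}$, and a commutator with $X_i$ lowers this by a factor $(\hat n+1)^{1/2}$. For $\hat n>N/3$, both $H$ and $Q$ have size $O(\hat n)$. All terms change $\hat n$ by a bounded amount. Therefore $\|Hf\|\lesssim\|f\|_2$, $\|Rf\|\lesssim N^{-1/2}\|f\|_3$, and
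$$
\|[R,X_{i_1}\cdots X_{i_k}]f\|\lesssim N^{-1/2}\|f\|_{k+1}+\|\mathbf 1_{\hat n>N/3}f\|_{k+2}. \tag{32}
$$
Here and below, constants may depend on $k$.

We also have $\sum\|X_{i_1}\cdots X_{i_k}f\|^2\asymp\|f\|_k^2$, with the sum over all indices. This follows by iterating $\sum_iX_ig(\hat n)X_i=\hat n\,g(\hat n-1)+(\hat n+d)\,g(\hat n+1)$.

(ii) *Growth of moments.* Let $t_*=\nu\ln N/(2\lambda)$. Choose $\lambda'\in(\lambda,9\lambda/8)$ so close to $\lambda$ that
$$(2\lambda'-\lambda)\,t_*=(\tfrac12-\omega)\ln N\qquad\text{with }0<\omega<\tfrac12 .$$
Then $\|e^{t\mathcal L}\|\lesssim e^{\lambda'|t|}$. Suppose that $\|f\|_k\lesssim N^{k\beta}$ for all $k$, where $0\le\beta\le\omega/4$. We claim that $f(t)=e^{-iHt}f$ obeys
$$
\|f(t)\|_k\lesssim N^{k\beta}e^{k\lambda'|t|},\qquad|t|\le t_*. \tag{33}
$$

We start from a cruder bound. Since $H$ has size $O(\hat n+1)$ and bounded range in $\hat n$, we have $\pm i[H,(\hat n+k)^k]\le2C_0k(\hat n+k)^k$, with $C_0$ independent of $k$. Thus $\|f(t+t')\|_k\lesssim e^{C_0k|t'|}\|f(t)\|_k$.

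Assume Eq. (33) for all $k$ on $[0,t_1]$, with $t_1\le t_*$. On the longer interval $[0,\,t_1+\omega\ln N/(4C_0)]$, the crude bound gives $\|f(t)\|_k\lesssim N^{k(1-\omega)/2}$ for all $k$. By Markov's inequality, the part of $f(t)$ with $\hat n>N^{1-\omega/2}$ is then smaller than every power of $N$, in every norm $\|\cdot\|_k$. The right side of Eq. (32) for $f(t)$ is consequently $O(N^{-\omega/4}\|f(t)\|_k+N^{-1})$.

Under $i[Q,\cdot]$, the products $X_{i_1}\cdots X_{i_k}$ obey a closed linear system with propagator $(e^{t\mathcal L})^{\otimes k}$. Duhamel's formula for their Heisenberg evolution under $H$ gives
$$
e^{-k\lambda't}\|f(t)\|_k\lesssim N^{k\beta}+N^{-\omega/4}\int_0^te^{-k\lambda't'}\|f(t')\|_k\,dt' .
$$
Since $t=O(\ln N)$, Gronwall's inequality proves the bound in Eq. (33) on the longer interval. A number of such steps independent of $N$ reaches $t_*$. Negative times are treated in the same way.

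(iii) *Short times.* We have $\|Re^{-iQt}\Omega\|\lesssim N^{-1/2}e^{3\lambda'|t|}$. Duhamel's formula therefore proves Eq. (29), with error $O(N^{-1/8})$, for $|t|\le t_0=\ln N/(8\lambda')$.

(iv) *Long times.* By Eq. (28) and complex conjugation, it remains to show that the exact amplitude is $O(N^{-c})$ for $t_0\le t\le2t_*$.

Choose a nonzero linear combination $B$ of the $X_i$ with $i[Q,B]=\mu B$ and $\mathrm{Re}\,\mu=\lambda$. For $f$ as in step (ii), differentiating $e^{-\mu t'}\langle\Omega(t'-t)|B|f(t')\rangle$ in $t'$ gives
$$
\langle\Omega|e^{-iHt}B|f\rangle=e^{-\mu t}\langle\Omega|B|f(t)\rangle-i\int_0^te^{-\mu t'}\langle\Omega(t'-t)|[R,B]|f(t')\rangle\,dt' .
$$
We apply the commutator to whichever vector has evolved for the shorter time, which is at most $t_*$. Equations (32) and (33) give
$$
|\langle\Omega|e^{-iHt}B|f\rangle|\lesssim e^{-\lambda t}+N^{2\beta-1/2}\int_0^te^{-\lambda t'+2\lambda'\min(t',\,t-t')}dt'\lesssim N^{-1/9}+N^{2\beta-\omega}. \tag{34}
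$$

We next approximate $\Omega$ by a multiple of $Bf$. The commutator $[B,B^\dagger]$ is a scalar, and the Jacobi identity gives $2\lambda[B,B^\dagger]=i[Q,[B,B^\dagger]]=0$. So the real and imaginary parts of $B$ are commuting quadratures, and functions of $B$ are well defined. Take
$$
\beta=\omega/5,\qquad h(z)=\frac{1-e^{-|z|^2}}{z},\qquad f=h(N^\beta B)\,\Omega .
$$
The function $h$ is smooth and bounded, as are all its derivatives. Commuting an $X_i$ through $h(N^\beta B)$ produces one derivative and a factor $N^\beta$. Hence $\|f\|_k\lesssim N^{k\beta}$.

A nonzero quadrature has a Gaussian distribution in $\Omega$, so
$$
\|\Omega-N^\beta Bf\|=\|e^{-N^{2\beta}B^\dagger B}\Omega\|\lesssim N^{-\beta/2}.
$$
Together with Eq. (34), this bounds the amplitude by $O(N^{\beta-1/9}+N^{3\beta-\omega}+N^{-\beta/2})$. All three exponents are negative, which proves Eq. (29).

(v) *The bounds.* Let $T_\nu=\nu\ln N/\lambda$. Positivity of the Fejér kernel gives
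$$
|\langle\Omega|\psi\rangle|^2\le\frac1{T_\nu}\int_{-T_\nu}^{T_\nu}\Big(1-\frac{|t|}{T_\nu}\Big)e^{iEt}\langle\Omega|e^{-iHt}|\Omega\rangle\,dt .
$$
By Eqs. (28) and (29), the integral is $2\pi\rho_Q(E)+O(1/\ln N)$, uniformly in $E$. Letting $\nu\to1$ proves Eq. (30).

The survival probability is also the Fourier transform of a positive measure, whose atom at zero is $\overline S$. The same inequality, with $\int|G_Q|^2=2\pi\int\rho_Q^2$, proves Eq. (31).

(vi) *Sharpness.* For Eq. (1), $Q=(1-3\xi)\hat n-\xi(p^\dagger\!\cdot p^\dagger+p\cdot p)$. Its growth rate is the $\lambda$ used earlier, and $\rho_Q\,dE=\rho\,d\varepsilon$ with $L=0$. Hence $2\pi\lambda\rho_Q=\pi\rho$. Theorems 1 and 2 then give equality in Eqs. (30) and (31); outside the critical window, $\rho_Q=o(1)$ and equality is automatic.

The time $t=\ln N/\lambda$ differs from $T$ by a constant. There the exact amplitude tends in modulus to a value of $|g_1|$, which is nonzero because $K_0$ has no zeros for $|\arg\zeta|<\pi/2$. Since $G_Q\to0$, Eq. (29) fails for $\nu=1$. ∎

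*Experimental realization.—* The case $d=1$ corresponds to the infinite-range trapped-ion setting proposed in Ref. [3]. The case $d=2$, $L=0$ describes a single-mode ferromagnetic spin-1 condensate prepared in the polar state. For that system at $\xi=1/3$, Eq. (24) reduces to $g_1=2\zeta K_0(\zeta)$, and $T=\frac32\ln(2N)$. The tabulated value $K_0(0.6)\approx0.7775$ shows that the first revival reaches at least $87\%$ in the large-$N$ limit. The echo time measures the logarithm that controls the localization, through $P\sim(\lambda T)^2/I(\varepsilon)$.

*Conclusion.—* The dip in the participation ratio found in Ref. [3] has a minimum of order $\ln^2N$ against a background of order $N/\ln N$, with the constants and shape given by Eqs. (19)–(22). The slow decay of the $U(d)$ ground state is the first term of an echo expansion valid up to a power of $N$. For a given growth rate and energy density, no Hamiltonian of the form (27) gives an eigenstate more weight on an unstable condensate, or retains more of that condensate at long times, than the value reached by the pairing models.

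We have not evaluated the offset $\alpha_N$ or optimized the exponent $c$. It remains open whether a nonintegrable Hamiltonian can attain the bound (30).
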